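\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open problem}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\relpower}[2]{#1^{\circ #2}}
\newcommand{\str}[1]{\mathbf{#1}}

\begin{document}

\title{Optimal equations for idempotent Taylor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every idempotent Taylor algebra, finite or infinite, has a $4$-ary term that obeys the Siggers equation $s(r,a,r,e)=s(a,r,e,a)$ on all two-element subsets. This lowers the arity of Ol\v s\'ak's weakest nontrivial idempotent condition from six to the optimal four and answers his question about weak 3--edge terms. We prove the same for the equation of any strongly connected aperiodic digraph. Among the linear systems in two variables and one symbol that have at most two equations or arity at most four, we determine those that hold in all Taylor algebras.
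\end{abstract}

\section{Introduction}

This paper determines the least possible arity of a weakest nontrivial idempotent linear condition. We begin with the statements, continue with earlier work, and close the section with a plan of the proofs.

\subsection*{Main result}

An algebra \emph{satisfies} a system of equations if the operation symbols of the system can be interpreted by terms of the algebra so that the equations hold. The system is \emph{trivial} if projections on a two-element set satisfy it. An idempotent algebra is \emph{Taylor} if it satisfies some nontrivial system. We state everything for idempotent algebras; for an arbitrary algebra, apply the results to its idempotent term operations.

M. Ol\v s\'ak~\cite{Weakest} proved that every idempotent Taylor algebra has a term $t$ with
\begin{equation}\label{eq:olsak}
t(x,y,y,y,x,x)\approx t(y,x,y,x,y,x)\approx t(y,y,x,x,x,y).
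\end{equation}
He asked \cite[Open problem 7.1]{Weakest} whether the first two arguments can be dropped, that is, whether there is always a \emph{weak 3--edge term}
\begin{equation}\label{eq:edge}
f(y,y,x,x)\approx f(y,x,y,x)\approx f(x,x,x,y).
\end{equation}
The answer is positive, and one more equation can be imposed.

\begin{theorem}\label{thm:main}
For an idempotent algebra $\str A$ of any cardinality, the following are equivalent.
\begin{enumerate}
\item $\str A$ is Taylor.
\item $\str A$ has a term $s$ such that $s(r,a,r,e)=s(a,r,e,a)$ for all $a,e,r\in A$ with $|\{a,e,r\}|\leq 2$.
\item $\str A$ has a weak 3--edge term $f$ with $f(x,y,x,x)\approx f(x,x,y,x)$.
\end{enumerate}
\end{theorem}

The theorem is sharp in two respects. No linear condition in one symbol of arity less than four characterizes Taylor algebras, even in the locally finite setting~\cite{KMM}. The restriction $|\{a,e,r\}|\leq2$ cannot be removed, by a theorem of A. Kazda~\cite{Kazda}.

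Theorem~\ref{thm:main} is an instance of a general result. Let $G$ be a finite digraph with edges $(u_1,v_1),\dots,(u_k,v_k)$, $k\geq 1$. Let $\Sigma_G$ consist of the equations
\[
d(\pi(u_1),\dots,\pi(u_k))\approx d(\pi(v_1),\dots,\pi(v_k)),
\]
where $\pi$ ranges over all maps from the vertices of $G$ to $\{x,y\}$. Thus $\Sigma_G$ asks for one term that satisfies all two-variable instances of the \emph{loop equation} $d(u_1,\dots,u_k)\approx d(v_1,\dots,v_k)$. We call $G$ \emph{aperiodic} if the lengths of its directed cycles have greatest common divisor one.

\begin{theorem}\label{thm:digraph}
Let $G$ be a finite strongly connected digraph. Then every idempotent Taylor algebra satisfies $\Sigma_G$ if and only if $G$ is aperiodic.
\end{theorem}

From this we derive a complete answer for short systems (Theorem~\ref{thm:short}). Consider a linear system in two variables and one symbol that has at most two equations or arity at most four. Whether it holds in all Taylor algebras is decided by a simple numerical test.

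\subsection*{Background}

W. Taylor~\cite{Taylor} characterized Taylor algebras by terms of unbounded arity. For finite algebras, M. Siggers~\cite{Siggers} showed that one $6$-ary term suffices. K. Kearnes, P. Markovi\'c and R. McKenzie~\cite{KMM} then used the loop lemma of L. Barto, M. Kozik and T. Niven~\cite{BKN} to obtain the equation $s(r,a,r,e)\approx s(a,r,e,a)$. They showed that locally finite Taylor varieties can be described by a linear condition with one $4$-ary symbol, or with two ternary symbols. They also showed that no linear condition with at most one ternary symbol and otherwise smaller arities does so. Theorem~\ref{thm:equiv} gives descriptions in both optimal signatures with no finiteness assumption.

For arbitrary algebras, the first conditions of bounded arity were those of~\cite{Weakest}. Besides~\eqref{eq:olsak}, they include a $12$-ary ``double loop'' term and a system with seven ternary symbols. That paper also reports that P. Dapi\'c and V. Uljarevi\'c removed three arguments from the double loop term. Other proofs of the existence of a weakest condition were found by P. Gillibert, J. Jonu\v sas and M. Pinsker~\cite{GJP} and by Ol\v s\'ak~\cite{Local}. As far as we know, six has remained the least arity achieved with a single symbol.

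In~\cite{Strong}, Ol\v s\'ak proved that the loop equations of all loopless strongly connected aperiodic digraphs are equivalent to each other. By Kazda's theorem they are strictly stronger than being Taylor. Theorem~\ref{thm:digraph} shows that their two-variable instances are not. The idea of requiring an equation only on two-element subsets appears in the work of D. Zhuk~\cite{Zhuk} on XY-symmetric terms of finite algebras.

Our main external tool is Ol\v s\'ak's local loop lemma~\cite{Local}. We also borrow the use of relational powers from his papers, and the passage from a loop to a term from Siggers. The new ingredient is Lemma~\ref{lem:key}, which lets us produce a loop in a product one coordinate at a time.

\subsection*{Outline}

Section~\ref{sect:prelim} sets up notation. Section~\ref{sect:taylor} recalls Taylor terms and describes two limits on what they can imply. The loop lemma and Theorem~\ref{thm:digraph} are proved in Section~\ref{sect:loop}. Section~\ref{sect:equiv} derives Theorem~\ref{thm:main} together with further characterizations, and Section~\ref{sect:short} classifies short systems. What remains unsolved is stated in Section~\ref{sect:open}.

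\section{Preliminaries}\label{sect:prelim}

We write $[n]=\{1,\dots,n\}$ and do not distinguish a term from its term operations. An algebra is \emph{idempotent} if all its operations satisfy $f(x,\dots,x)\approx x$. The notation $R\leq\str V^2$ means that $R$ is a subuniverse of $\str V^2$.

A binary relation $R$ on $V$ is regarded as a digraph, and $a\to b$ means $(a,b)\in R$. Walks are always directed, and a \emph{loop} is an edge $a\to a$. The relation $\relpower Rk$ consists of the pairs joined by a walk of length $k$. If $R\leq\str V^2$, then $\relpower Rk\leq\str V^2$. We use the standard fact that a finite strongly connected aperiodic digraph $G$ on a set $D$ satisfies $\relpower Gk=D^2$ for all sufficiently large $k$.

If $D$ generates an idempotent algebra $\str V$, then $D^2$ generates $\str V^2$. Indeed, applying terms to pairs with a fixed second entry gives $V\times D$, and then applying terms to pairs with a fixed first entry gives $V^2$.

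For an $n$-ary symbol $f$ and $S\subseteq[n]$, let $f[S]$ denote $f$ with $y$ at the positions in $S$ and $x$ elsewhere. For instance, \eqref{eq:edge} reads $f[12]\approx f[13]\approx f[4]$. A \emph{two-variable system} of arity $n$ is a set of equations $f[S]\approx f[T]$ in one $n$-ary symbol. In idempotent algebras this covers equations $f[S]\approx x$ as well. Exchanging $x$ and $y$ shows that complementing both $S$ and $T$ gives an equivalent equation.

\begin{definition}
The \emph{difference vector} of $f[S]\approx f[T]$ is $1_S-1_T\in\{-1,0,1\}^n$. A \emph{weighting} of a two-variable system is a vector of nonnegative integers orthogonal to all its difference vectors. The \emph{total} of a weighting is the sum of its entries. The system is \emph{aperiodic} if the totals of its weightings have greatest common divisor one.
\end{definition}

The $i$-th projection satisfies a system exactly when the $i$-th unit vector is a weighting. Hence a system is trivial if and only if it has a weighting of total one.

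A weighting of $\Sigma_G$ is an assignment of multiplicities to the edges under which every vertex has equal in-degree and out-degree. Such assignments are exactly the sums of directed cycles. So $\Sigma_G$ is aperiodic if and only if $G$ is.

\section{Taylor algebras}\label{sect:taylor}

The assumption that an algebra is Taylor enters our proofs only through the following theorem.

\begin{theorem}[Taylor~\cite{Taylor}]
An idempotent algebra is Taylor if and only if it has a term $t$ of some arity $n$ that satisfies, for each $j\in[n]$, an equation
\[
t(\xi_1,\dots,\xi_n)\approx t(\eta_1,\dots,\eta_n)
\]
with all $\xi_i,\eta_i\in\{x,y\}$, $\xi_j=x$ and $\eta_j=y$.
\end{theorem}

Such a $t$ is a \emph{Taylor term}, and the displayed equation is its \emph{$j$-th Taylor equation}. The first limit on the consequences of a Taylor term concerns the number of equations.

\begin{theorem}[Kazda~\cite{Kazda}]\label{thm:kazda}
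Some idempotent Taylor algebra satisfies no nontrivial single equation of the form $f(\text{variables})\approx f(\text{variables})$.
\end{theorem}

The second limit is numerical. The pairing of convex and integer coefficients in its proof comes from the work of J. Brakensiek, V. Guruswami, M. Wrochna and S. \v Zivn\'y~\cite{BGWZ} on promise constraint satisfaction.

\begin{proposition}\label{prop:necessary}
A two-variable system satisfied by every idempotent Taylor algebra is aperiodic.
\end{proposition}

\begin{proof}
Equip $\mathbb Q\times\mathbb Z$ with all operations
\[
\bigl((a_1,b_1),\dots,(a_n,b_n)\bigr)\mapsto\Bigl(\sum\lambda_ia_i,\ \sum z_ib_i\Bigr),
\]
where $\lambda_i\in\mathbb Q_{\geq0}$, $z_i\in\mathbb Z$, $\sum\lambda_i=\sum z_i=1$, and $z_i=0$ whenever $\lambda_i=0$. These operations are idempotent, include the projections, and are closed under composition. Such an operation satisfies $f[S]\approx f[T]$ if and only if both $\lambda$ and $z$ are orthogonal to $1_S-1_T$. The choice $\lambda=\frac15(1,1,1,2)$, $z=(-1,1,1,0)$ satisfies the nontrivial system~\eqref{eq:edge}, so the algebra is Taylor.

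Suppose that the operation given by $\lambda$ and $z$ satisfies a system $\Sigma$. If $N$ is a sufficiently large multiple of the denominators of the $\lambda_i$, then $N\lambda$ and $N\lambda+z$ are weightings of $\Sigma$. Their totals are $N$ and $N+1$.
\end{proof}

\section{A loop lemma for two-valued coordinates}\label{sect:loop}

By Theorem~\ref{thm:kazda}, a strongly connected aperiodic digraph in a Taylor algebra need not generate a loop. We show that it does when its vertices are tuples with only two values in each coordinate.

\begin{theorem}\label{thm:loop}
Let $\str A$ be an idempotent Taylor algebra, and let $G$ be a strongly connected aperiodic digraph on a set $D\subseteq A^m$. Assume that each of the $m$ coordinates takes at most two values on $D$. Then the subuniverse of $(\str A^m)^2$ generated by the edges of $G$ contains a loop.
\end{theorem}

The loop will be found by repeated use of the following result.

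\begin{theorem}[Local loop lemma, Ol\v s\'ak {\cite[Theorem 3.1]{Local}}]\label{thm:local}
Let $t$ be an idempotent $n$-ary operation on a set $V$. Let $R\subseteq V^2$ be compatible with $t$, be strongly connected, and contain closed walks of all lengths greater than one. Assume that for every $j\in[n]$ there are $\alpha_1,\dots,\alpha_n\in V$ with
\[
\alpha_j\to t(\alpha_1,\dots,\alpha_n).
\]
Then $R$ contains a loop.
\end{theorem}

Our task is to construct the elements $\alpha_i$. We first isolate the property of a two-valued coordinate that the construction needs.

\begin{definition}
Let $R\subseteq V^2$. A map $\sigma\colon V\to C$ \emph{branches along $R$} if there are an integer $\ell\geq1$, a vertex $z\in V$ and elements $c_1,\dots,c_{\ell-1}\in C$ with the following property. For every $c\in C$ there is a walk
\[
z=z_0(c)\to z_1(c)\to\dots\to z_\ell(c)
\]
such that $\sigma(z_h(c))=c_h$ for $1\leq h<\ell$, and $\sigma(z_\ell(c))=c$.
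\end{definition}

In other words, $\sigma$ cannot tell these walks apart before the last step, where it takes every possible value.

\begin{lemma}\label{lem:key}
Let $\str B$, $\str C$ be idempotent algebras of the same signature and let $t$ be an $n$-ary Taylor term of $\str C$. Let $\str V$ be a subalgebra of $\str B\times\str C$ with projections $\rho\colon V\to B$ and $\sigma\colon V\to C$. Let $R\leq\str V^2$ and assume that
\begin{enumerate}
\item[(1)] $\relpower RK=V^2$ for some $K\geq1$,
\item[(2)] there is an edge $o\to q$ with $\rho(o)=\rho(q)$,
\item[(3)] $\sigma$ branches along $R$.
\end{enumerate}
Then for every $j\in[n]$ there are $\alpha_1,\dots,\alpha_n\in V$ with $\alpha_j\to t(\alpha_1,\dots,\alpha_n)$.
\end{lemma}

\begin{proof}
Fix $j$ and put $I=[n]\setminus\{j\}$. A \emph{row} is a family $u=(u^i)_{i\in I}$ of elements of $V$. An element of $V$ is identified with the corresponding constant row. For $a\in V$ and a row $u$ put
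\[
a\cdot u=t(u^1,\dots,u^{j-1},a,u^{j+1},\dots,u^n).
\]
Products are bracketed from the left. For a list of rows $U=(u_1,\dots,u_N)$ we write $a\cdot U=a\cdot u_1\cdots u_N$. The same notation is used in $\str C$. Since $R$ is a subuniverse and $\rho,\sigma$ are homomorphisms, we have two rules.
\begin{enumerate}
\item[(A)] If $a\to b$ and $u^i\to v^i$ for all $i\in I$, then $a\cdot u\to b\cdot v$.
\item[(B)] The value $\sigma(a\cdot U)$ depends only on $\sigma(a)$ and on the $\sigma$-images of the entries of $U$. The same holds for $\rho$.
\end{enumerate}

Take $o,q$ from (2) and set $p=o\cdot q$. By idempotency, $\rho(p)=\rho(q\cdot q)=\rho(q)$. Let $t(\xi_1,\dots,\xi_n)\approx t(\eta_1,\dots,\eta_n)$ be the $j$-th Taylor equation. Let $p_i$ and $q_i$ be the values of $\xi_i$ and $\eta_i$ under $x\mapsto p$, $y\mapsto q$. In particular, $p_j=p$ and $q_j=q$.

\begin{claim}
There are lists of rows $U=(u_1,\dots,u_N)$ and $W=(w_1,\dots,w_N)$ such that $\sigma(u_k^i)=\sigma(w_k^i)$ for all $k\in[N]$, $i\in I$, and
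\begin{equation}\label{eq:walk}
q\to u_1^i\to\dots\to u_N^i\to q_i\cdot W\qquad\text{for all }i\in I.
\end{equation}
\end{claim}

The requirement looks circular, because the endpoints of the walks depend on $W$ while $W$ records the $\sigma$-values along the walks. Branching allows us to fix all these $\sigma$-values before choosing the last steps.

Take $\ell$, $z$, $c_h$ and $z_h(c)$ from (3), and put $N=K+\ell-1$. By (1), every vertex has an in-neighbor. So for each $i\in I$ there is a walk
\[
q_{i,0}\to q_{i,1}\to\dots\to q_{i,\ell}=q_i.
\]
We make the following definitions, in this order.
\begin{enumerate}
\item[(i)] For $i\in I$ put $u_K^i=q_{i,0}\cdot z\cdots z$, with $N$ factors $z$. Using (1), choose a walk $q\to u_1^i\to\dots\to u_K^i$.
\item[(ii)] Define $\gamma_k^i\in C$ for $k\in[N]$, $i\in I$ by
\begin{align*}
\gamma_k^i&=\sigma(u_k^i) &&\text{for }1\leq k\leq K,\\
\gamma_{K+h}^i&=\sigma(q_{i,h})\cdot\underbrace{c_h\cdots c_h}_{N} &&\text{for }1\leq h<\ell.
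\end{align*}
\item[(iii)] For $0\leq h\leq\ell$, let $W_h$ be the list of $N$ rows whose $k$-th row is $\bigl(z_h(\gamma_k^i)\bigr)_{i\in I}$. Put $W=W_\ell$.
\item[(iv)] For $i\in I$ and $1\leq h<\ell$ put $u_{K+h}^i=q_{i,h}\cdot W_h$.
\end{enumerate}

All entries of $W_0$ equal $z$, so $u_K^i=q_{i,0}\cdot W_0$. Each entry of $W_h$ has an edge to the corresponding entry of $W_{h+1}$. Hence (A) gives
\[
q_{i,0}\cdot W_0\to q_{i,1}\cdot W_1\to\dots\to q_{i,\ell}\cdot W_\ell=q_i\cdot W.
\]
Together with (i) and (iv), this proves~\eqref{eq:walk}.

For $1\leq h<\ell$, every entry of $W_h$ has $\sigma$-image $c_h$, and therefore $\sigma(u^i_{K+h})=\gamma^i_{K+h}$. So for all $k\in[N]$ and $i\in I$,
\[
\sigma(u_k^i)=\gamma_k^i=\sigma(z_\ell(\gamma_k^i))=\sigma(w_k^i).
\]
This proves the claim.

\smallskip

Now define
\[
\alpha_j=p\cdot U,\qquad \beta_j=q\cdot U,\qquad
\alpha_i=p_i\cdot W,\qquad \beta_i=q_i\cdot W\qquad(i\in I),
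\]
and let $v$ be the row $(\beta_i)_{i\in I}$. Start from the edge $o\to q$ and apply (A) once for each of the $N+1$ steps in~\eqref{eq:walk}. This yields
\[
\alpha_j=o\cdot q\cdot u_1\cdots u_N\ \to\ q\cdot u_1\cdots u_N\cdot v=t(\beta_1,\dots,\beta_n).
\]

It remains to show that $t(\alpha_1,\dots,\alpha_n)=t(\beta_1,\dots,\beta_n)$. Since $\rho(p)=\rho(q)$, rule (B) gives $\rho(\alpha_i)=\rho(\beta_i)$ for every $i\in[n]$. So the two elements have the same image under $\rho$. By (B) and the claim,
\[
\sigma(\alpha_i)=\sigma(p_i\cdot U),\qquad\sigma(\beta_i)=\sigma(q_i\cdot U)\qquad\text{for all }i\in[n].
\]
These are the values of $\xi_i$ and $\eta_i$ under $x\mapsto\sigma(p\cdot U)$, $y\mapsto\sigma(q\cdot U)$. By the $j$-th Taylor equation in $\str C$, the two elements also have the same image under $\sigma$. As $V\subseteq B\times C$, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
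Let $t$ be a Taylor term of $\str A$. Let $\str V\leq\str A^m$ be generated by $D$, and let $H\leq\str V^2$ be generated by the edges of $G$. Choose $K\geq 1$ with $\relpower Gk=D^2$ for all $k\geq K$. Since $D^2$ generates $\str V^2$, we have $\relpower Hk=V^2$ for all $k\geq K$.

Suppose that $H$ has no loop. Then there is a largest $k\geq1$ such that $R=\relpower Hk$ has no loop. By maximality, $R$ has closed walks of all lengths greater than one. Moreover, $\relpower RK=V^2$.

For $0\leq l\leq m$, let $\str V_l$ be the projection of $\str V$ to the first $l$ coordinates, and let $R_l\leq\str V_l^2$ be the image of $R$. Each $R_l$ has closed walks of all lengths greater than one, and its $K$-th power is $V_l^2$. In particular, it is strongly connected. We prove by induction that each $R_l$ has a loop. For $l=m$ this is a contradiction.

The case $l=0$ is clear, since $V_0$ has one element. Let $l\geq1$, and let $\{b,b'\}$ be the set of values of the $l$-th coordinate on $D$. Let $\str C\leq\str A$ be generated by $\{b,b'\}$, so that $\str V_l\leq\str V_{l-1}\times\str C$. We apply Lemma~\ref{lem:key} to $R_l$. Condition (1) has been noted. Condition (2) holds because a loop of $R_{l-1}$ is the image of an edge of $R_l$.

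We verify (3). If $b=b'$, then $C$ has one element and any edge is a witness. Otherwise fix $z\in D$. In $\relpower Gk\subseteq R$ there are two walks of length $K$ from $z$ whose endpoints differ in the $l$-th coordinate. Cut them at the first position where their $l$-th coordinates differ. We obtain walks in $D$,
\[
z=a_0\to\dots\to a_\ell\qquad\text{and}\qquad z=a'_0\to\dots\to a'_\ell,
\]
named so that $a_\ell$ has $l$-th coordinate $b$ and $a'_\ell$ has $l$-th coordinate $b'$. Given $c\in C$, choose a binary term $g$ with $g(b,b')=c$, and let $z_h(c)$ be the image of $g(a_h,a'_h)$ in $V_l$. These elements form an $R_l$-walk whose endpoint has $l$-th coordinate $c$. By idempotency, neither $z_0(c)$ nor the $l$-th coordinate of $z_h(c)$ for $h<\ell$ depends on $c$. So (3) holds.

Lemma~\ref{lem:key} supplies the last hypothesis of Theorem~\ref{thm:local}, and so $R_l$ has a loop.
\end{proof}

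\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
Aperiodicity is necessary by Proposition~\ref{prop:necessary}. Conversely, let $G$ be aperiodic and let $\str A$ be an idempotent Taylor algebra. The free algebra $\str F$ over $\{x,y\}$ in the variety generated by $\str A$ is idempotent and Taylor. Let $\pi_1,\dots,\pi_m$ list all maps from the vertices of $G$ to $\{x,y\}$, and identify each vertex $v$ with $(\pi_1(v),\dots,\pi_m(v))\in F^m$. By Theorem~\ref{thm:loop}, some term $d$ sends the edges $(u_1,v_1),\dots,(u_k,v_k)$ to a loop. In coordinate $l$ this says that
\[
d(\pi_l(u_1),\dots,\pi_l(u_k))=d(\pi_l(v_1),\dots,\pi_l(v_k))
\]
in $\str F$. Since $\str F$ is free, these equations hold identically in $\str A$.
\end{proof}

\begin{remark}
For finite algebras, strong connectivity can be weakened~\cite{BKN}. It is enough that $G$ is weakly connected, has no sources or sinks, and has algebraic length one. Theorem~\ref{thm:digraph} has no such extension. The digraph with edges $a\leftrightarrow b$, $c\leftrightarrow e$, $a\to c$, $b\to c$ has these three properties. Its directed cycles are all even, so Proposition~\ref{prop:necessary} excludes it.
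\end{remark}

\section{Equivalent conditions}\label{sect:equiv}

Two $4$-ary systems will play a special role:
\begin{align}
f[12]\approx f[13]&\approx f[4], & f[2]&\approx f[3];\tag{I}\label{eq:I}\\
g[12]&\approx g[3], & g[13]&\approx g[4].\tag{II}\label{eq:II}
\end{align}
The first three items of the next theorem are Theorem~\ref{thm:main}. Item (6) is a condition with two ternary symbols, of the kind known for finite algebras from~\cite{KMM}; see also~\cite{Brady}. Item (7) is a substitute for the weak near unanimity terms of~\cite{WNU}, which infinite Taylor algebras may lack.

\begin{theorem}\label{thm:equiv}
Let $k,l\geq2$ be coprime, and let $G$ be a finite loopless strongly connected aperiodic digraph. For an idempotent algebra $\str A$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\str A$ is Taylor.
\item[(2)] $\str A$ has a term $s$ with $s(r,a,r,e)=s(a,r,e,a)$ whenever $|\{a,e,r\}|\leq2$.
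\item[(3)] $\str A$ satisfies \eqref{eq:I}.
\item[(4)] $\str A$ has a weak 3--edge term.
\item[(5)] $\str A$ satisfies \eqref{eq:II}.
\item[(6)] $\str A$ has ternary terms $p,q$ with
\[
q(y,x,x)\approx q(x,x,y)\approx p(x,y,y),\qquad p(x,y,x)\approx q(x,y,x).
\]
\item[(7)] $\str A$ has a $(k+l)$-ary term $h$ with
\[
h[\{1\}]\approx\dots\approx h[\{k\}],\qquad h[\{k+1\}]\approx\dots\approx h[\{k+l\}].
\]
\item[(8)] $\str A$ satisfies $\Sigma_G$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Apply Theorem~\ref{thm:digraph} to the digraph with edges $r\to a$, $a\to r$, $r\to e$, $e\to a$. It is strongly connected and has cycles of lengths two and three.

\smallskip
$(2)\Rightarrow(3)$. Substitute $y$ for one of $r,a,e$ and $x$ for the other two. This gives $s[13]\approx s[2]$, $s[2]\approx s[14]$ and $s[4]\approx s[3]$. Hence $f(x_1,x_2,x_3,x_4)=s(x_1,x_4,x_2,x_3)$ satisfies \eqref{eq:I}.

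\smallskip
$(3)\Rightarrow(4)$ is immediate.

\smallskip
$(4)\Rightarrow(6)$. Put $p(x,y,z)=f(z,x,y,x)$ and $q(x,y,z)=f(x,x,y,z)$. The first three expressions in (6) are $f[12]$, $f[4]$ and $f[13]$. The last two are both $f[3]$.

\smallskip
$(6)\Rightarrow(1)$. Suppose that projections satisfy the equations. The first equation makes $q$ the second projection, and the next one then makes $p$ the first projection. The last equation fails, so the system is nontrivial.

\smallskip
$(1)\Rightarrow(5)$. The digraph of the loop equation
\[
d(v_2,v_2,v_1,v_4,v_3)\approx d(v_4,v_3,v_2,v_3,v_1)
\]
is the union of the cycles $v_1v_2v_3$ and $v_1v_2v_4v_3$, so Theorem~\ref{thm:digraph} applies. The maps $\pi$ with $\pi^{-1}(y)=\{v_2\}$, $\{v_2,v_4\}$ and $\{v_3,v_4\}$ give
\[
d[12]\approx d[3],\qquad d[124]\approx d[13],\qquad d[45]\approx d[124].
\]
Hence $g(x_1,x_2,x_3,x_4)=d(x_1,x_2,x_3,x_4,x_4)$ satisfies \eqref{eq:II}.

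\smallskip
$(1)\Rightarrow(7)$. Apply Theorem~\ref{thm:digraph} to two directed cycles of lengths $k$ and $l$ that share one vertex. Starting from that vertex, number the edges along the first cycle and then along the second. The maps $\pi$ that send a single unshared vertex to $y$ give the required equations.

\smallskip
Finally, $(1)\Rightarrow(8)$ is Theorem~\ref{thm:digraph}. No projection satisfies (5), (7) or (8), so each of them implies (1).
\end{proof}

\section{Short systems}\label{sect:short}

For short systems, Proposition~\ref{prop:necessary} describes the only obstruction.

\begin{theorem}\label{thm:short}
Let $\Sigma$ be a two-variable system that has at most two equations or arity at most four. Then every idempotent Taylor algebra satisfies $\Sigma$ if and only if $\Sigma$ is aperiodic.
\end{theorem}

The proof reduces each nontrivial case to \eqref{eq:I} or \eqref{eq:II}. The \emph{restriction} of a system to a set $J$ of arguments is obtained by intersecting all the sets $S,T$ with $J$. A term that satisfies a restriction also satisfies the original system, once dummy arguments are added.

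\begin{lemma}\label{lem:two}
Let $\Sigma$ be a nontrivial aperiodic system of two equations $h[S_1]\approx h[T_1]$ and $h[S_2]\approx h[T_2]$. Then its arity is at least four. After renumbering the arguments, its restriction to $\{1,2,3,4\}$ is one of
\begin{align*}
&\text{(a)}\quad h[14]\approx h[3],\quad h[24]\approx h[3];
&&\text{(b)}\quad h[14]\approx h[3],\quad h[2]\approx h[34];\\
&\text{(c)}\quad h[1]\approx h[34],\quad h[2]\approx h[3];
&&\text{(d)}\quad h[1]\approx h[34],\quad h[24]\approx h[34],
\end{align*}
up to exchanging the two equations, the sides of an equation, or $x$ and $y$ in an equation.
\end{lemma}

\begin{proof}
Let $\delta_i\in\{-1,0,1\}^2$ consist of the $i$-th entries of the two difference vectors. Since $\Sigma$ is nontrivial, no $\delta_i$ is zero. A weighting amounts to a multiset of the $\delta_i$ with sum zero.

By aperiodicity, there is such a multiset of odd size. Take a smallest one, $M$. It contains no two opposite vectors. Let $n_1$, $n_2$, $n_3$ count its members of the forms $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$. The numbers $n_1+n_3$ and $n_2+n_3$ are even and $n_1+n_2+n_3$ is odd, so $n_1$ and $n_2$ are odd. After exchanging sides if necessary, $M$ contains $(1,0)$ and $(0,1)$. It must also contain a vector with negative coordinate sum. As $(-1,0)$ and $(0,-1)$ are excluded, this vector is $(-1,-1)$.

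These three vectors have coordinate sums congruent to $1$ modulo $3$. If no other vector occurred among the $\delta_i$, all totals would be divisible by three. So a fourth vector occurs. After exchanging the equations if necessary and renumbering, we have
\[
\delta_1=(1,0),\quad\delta_2=(0,1),\quad\delta_3=(-1,-1),\quad
\delta_4\in\{(1,1),(1,-1),(-1,0)\}.
\]

Restrict to these four arguments. Replacing $(S,T)$ by $([4]\setminus T,[4]\setminus S)$ gives an equivalent equation with the same difference vector. So we may assume that $2\notin S_1\cup T_1$ and $1\notin S_2\cup T_2$. Now $\delta_4=(1,1)$ gives (a), and $\delta_4=(1,-1)$ gives (b). If $\delta_4=(-1,0)$, we get (c) or (d), according to whether $4$ lies in neither or in both of $S_2,T_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, we may assume that $\Sigma$ is aperiodic and nontrivial. Fix an idempotent Taylor algebra. By Theorem~\ref{thm:equiv} it has terms $f$ and $g$ satisfying \eqref{eq:I} and \eqref{eq:II}.

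Suppose first that $\Sigma$ has at most two equations. Repeating an equation if necessary, apply Lemma~\ref{lem:two}. The resulting restriction is satisfied by
\begin{equation}\label{eq:solutions}
h(x_1,x_2,x_3,x_4)=
\begin{cases}
f(x_4,x_1,x_2,x_3)&\text{in case (a)},\\
g(x_4,x_1,x_3,x_2)&\text{in case (b)},\\
f(x_4,x_2,x_3,x_1)&\text{in cases (c) and (d)}.
\end{cases}
\end{equation}

Now suppose that $\Sigma$ has arity $n\leq4$. Restricting to the arguments on which some weighting is positive does not change the set of totals. So we may assume that some weighting is positive everywhere. Let $E\subseteq\mathbb Q^n$ be the span of the difference vectors. The weightings then span $E^\perp$. If $\dim E^\perp=1$, all weightings are integer multiples of one of them. Its total is one by aperiodicity, which contradicts nontriviality. Hence $\dim E^\perp\geq 2$ and $\dim E\leq2$.

Choose two equations of $\Sigma$, possibly equal, whose difference vectors span $E$. They have the same weightings as $\Sigma$, so Lemma~\ref{lem:two} applies to them. Therefore $n=4$. After permuting the arguments as in~\eqref{eq:solutions}, $E$ is the span of the difference vectors of \eqref{eq:I} or of \eqref{eq:II}. It remains to check that every equation with difference vector in $E$ follows from that system. An equation with difference vector zero has identical sides.

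For \eqref{eq:I}, the space $E$ consists of the vectors $(a+b,a,b,-a-b)$. Up to sign, its nonzero members in $\{-1,0,1\}^4$ are $(1,1,0,-1)$, $(1,0,1,-1)$ and $(0,1,-1,0)$. Up to exchanging sides and complementing, the equations with these difference vectors are
\[
f[12]\approx f[4],\qquad f[13]\approx f[4],\qquad f[2]\approx f[3],\qquad f[12]\approx f[13].
\]
All of them follow from \eqref{eq:I}.

For \eqref{eq:II}, the space $E$ consists of the vectors $(a+b,a,b-a,-b)$. Up to sign, its nonzero members in $\{-1,0,1\}^4$ are $(1,1,-1,0)$ and $(1,0,1,-1)$. Up to exchanging sides and complementing, the corresponding equations are the two equations of \eqref{eq:II}.
\end{proof}

This also settles how far the double loop term of~\cite{Weakest} can be shortened. Its two equations have twelve arguments, one for each column $(a_1,a_2,b_1,b_2)\in\{x,y\}^4$ with $a_1\neq a_2$ or $b_1\neq b_2$. By the proofs above, a set of columns suffices in all Taylor algebras exactly when its vectors $\delta_i$ include $(\varepsilon,0)$, $(0,\varepsilon')$, $(-\varepsilon,-\varepsilon')$ for some $\varepsilon,\varepsilon'\in\{-1,1\}$, together with at least one further vector. Thus eight of the twelve columns can be removed, and no more.

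\section{Open problems}\label{sect:open}

We have proved the converse of Proposition~\ref{prop:necessary} for the systems $\Sigma_G$ with $G$ strongly connected, for systems of two equations, and for arity at most four. We have not settled it in general.

\begin{problem}\label{prob:all}
Does every idempotent Taylor algebra satisfy every aperiodic two-variable system?
\end{problem}

For a finite idempotent Taylor algebra $\str A$ the answer is positive. By Zhuk's theorem~\cite{Zhuk}, for every prime $p>|A|$ there is a $p$-ary term $h$ such that $h[S]$ depends only on $|S|$. An aperiodic system has a weighting $w$ of total $p$ for all large $p$. Repeating the $i$-th variable $w_i$ times in $h$ then satisfies the system.

A concrete test case for infinite algebras occurs in arity five. It comes from the disjoint union of directed cycles of lengths two and three, to which Theorem~\ref{thm:loop} does not apply.

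\begin{problem}
Does every idempotent Taylor algebra have a term $d$ that satisfies all two-variable instances of
\[
d(x_1,x_2,y_1,y_2,y_3)\approx d(x_2,x_1,y_2,y_3,y_1)\,?
\]
\end{problem}

\end{document}
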